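\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Est}{Est}

\title{An Elementary Proof of the Query Bounds for\\ Dynamic Trace Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of tracking the traces of $m$ matrices through matrix-vector queries, when consecutive matrices differ by at most $\alpha$ in Schatten-$p$ norm, $p\in[1,2]$. Woodruff, Zhang and Zhang (NeurIPS, 2022) showed that error $\eps$ and failure probability $\delta$ can be achieved with $\widetilde O((m\alpha+1)(\sqrt{\log(1/\delta)}/\eps)^p+m\log(1/\delta))$ queries. Their proof rests on the guarantee for Hutch++, and hence on the theory of sketching for low-rank approximation. We give a proof from first principles, about a page long, that covers all $p$ at once. The sketching theory is replaced by one application of the Cauchy--Binet formula, and the entire error at a given time is treated as one Gaussian quadratic form. The resulting bound has fewer logarithmic factors.

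We also derive the accompanying lower bounds, for $\eps,\delta\le1/4$, from a single Gaussian likelihood ratio. No communication complexity is needed, and the bounds hold for adaptive queries of unlimited precision.
\end{abstract}

\section{Introduction}

Many matrices in numerical computation, such as Hessians and matrix functions, are cheap to apply to a vector but too expensive to write down. In implicit trace estimation we may request products $Ax$ for vectors $x$ of our choice, and we want to approximate $\Tr A$ with few requests. Their number is the \emph{query complexity}.

\paragraph{Static trace estimation}
Hutchinson's estimator \cite{Hut90} averages $z^\top Az$ over random vectors $z$, and its error scales with $\|A\|_F$. Hutch++ \cite{MMMW21} first computes the trace exactly on the range of a random sketch $AG$, and applies Hutchinson's estimator only to what is left. It attains error $\eps\|A\|_1$ with $O(\sqrt{\log(1/\delta)}/\eps+\log(1/\delta))$ queries. The hard step is to show that the leftover is small, except with probability exponentially small in the width of the sketch. In \cite{MMMW21} this step is imported from the theory of projection-cost-preserving sketches \cite{MM20}.

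\paragraph{Dynamic trace estimation}
In the dynamic problem, introduced by Dharangutte and Musco \cite{DM21}, real $n\times n$ matrices $A_0,\dots,A_{m-1}$ arrive one at a time. For known $p\in[1,2]$ and $\alpha\in(0,1)$, they satisfy
\begin{equation}\label{eq:promise}
\|A_i\|_p\le1\quad(0\le i<m),\qquad \|A_i-A_{i-1}\|_p\le\alpha\quad(1\le i<m).
\end{equation}
At time $i$ the algorithm may query any of $A_0,\dots,A_i$, and it must output $t_i$ with
\begin{equation}\label{eq:goal}
\Pr\big[\,|t_i-\Tr A_i|\le\eps\,\big]\ge1-\delta .
\end{equation}

The main theorem of Woodruff, Zhang and Zhang \cite{WZZ22} gives a nearly optimal algorithm. They run Hutch++ at the nodes of a binary tree of differences, with an accuracy target for each level and a union bound over the levels. For $p>1$ they extend the analysis of Hutch++ and then repeat the tree argument. Their lower bounds use reductions from communication problems and a separate analysis of Wigner matrices. This raises the following question.

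\begin{quote}
\emph{Question: Can these query bounds, including their dependence on $\delta$, be proved directly, without low-rank approximation theory or communication complexity?}
\end{quote}

\subsection{Our Results}

We answer the question affirmatively. Throughout the paper,
\[
\ell=\max\{1,\log(1/\delta)\},\qquad L=1+\lfloor\log_2(1/\alpha)\rfloor .
\]
Table~\ref{tab} compares the bounds and the tools behind them.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|c|c|c|}
\hline
\multicolumn{3}{|c|}{\textbf{Upper Bounds}}\\\hline
Source & Query Complexity & Tools\\\hline
\cite{WZZ22} & $O\big((m\alpha+1)L^{1+p}(\sqrt{\ell+L}/\eps)^p+m(\ell+L)\big)$ & low-rank sketching, Hanson--Wright\\\hline
\textbf{Theorem \ref{thm:main}} & $O\big((m\alpha+1)L^{1+p/2}(\sqrt{\ell}/\eps)^p+m\ell\big)$ & Cauchy--Binet, $\chi^2$ tail bound\\\hline
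\multicolumn{3}{|c|}{\textbf{Lower Bounds}}\\\hline
\cite{WZZ22} & $\Omega\big(m\alpha(\sqrt\ell/\eps)^p\big)$, small $\eps$ & conditioned Wigner matrices\\\hline
\cite{WZZ22} & $\Omega\big(m\min\{1,\alpha/\eps\}\,\ell/(b+\log\ell)\big)$, $b$-bit queries & communication complexity\\\hline
\textbf{Theorem \ref{thm:dyn-lb}} & $\Omega\big(m\alpha(\sqrt\ell/\eps)^p+m\min\{1,\alpha/\eps\}\,\ell/\log(2\ell)\big)$ & Gaussian likelihood ratio\\\hline
\end{tabular}}
\caption{Query bounds for dynamic trace estimation in Schatten-$p$ norm.}
\label{tab}
\end{table}

\paragraph{The upper bound}
Our main contribution is a short proof of the following strengthening of the main theorem of \cite{WZZ22}.

\begin{theorem}[Informal; see Theorem \ref{thm:main}]
For all $p\in[1,2]$, dynamic trace estimation can be solved with $O((m\alpha L+1)(\sqrt{L\ell}/\eps)^p+m\ell)$ queries. For $p=1$, the last term improves to $\lceil m\min\{1,\alpha/\eps\}\rceil\,\ell$.
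\end{theorem}

We keep the dyadic decomposition of \cite{WZZ22} and, essentially, the Hutch++ estimator. The simplification is in the analysis, which uses no result from either paper. It has two parts.

First, we never compare the sketch with a best low-rank approximation. If a large part of $B$ lay outside the span of $Bg_1,\dots,Bg_k$, then each of these vectors would tend to be far from the span of its predecessors, so together they would enclose a large volume. The Cauchy--Binet formula shows that the volume is small. Since volume is a product of $k$ lengths, this controls moments of order $\Omega(k)$, which is what the dependence on $\delta$ requires.

Second, individual calls have no accuracy targets or failure probabilities. Each receives $O(\ell)$ queries plus a number proportional to the norm bound of its input. Conditioned on the sketches, the total error at time $i$ is a Gaussian quadratic form, and we apply one tail bound to it.

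\paragraph{Lower bounds}
The optimality statements also have a direct proof, independent of the upper bound.

\begin{theorem}[Informal; see Theorems \ref{thm:static-lb} and \ref{thm:dyn-lb}]
For $\eps,\delta\le1/4$, static trace estimation with error $\eps\|A\|_p$ needs $\Omega((\sqrt\ell/\eps)^p+\ell/\log(2\ell))$ adaptive real queries. In the dynamic problem, the two terms are multiplied by $m\alpha+1$ and $\lceil m\min\{1,\alpha/\eps\}\rceil$, respectively.
\end{theorem}

In this range of $\eps$ and $\delta$, this implies Theorems 4.1, 4.2 and 5.2--5.4 of \cite{WZZ22} and removes their dependence on bit complexity.

\subsection{Related work}

For $p=2$, plain Hutchinson estimates of damped differences suffice \cite{DM21}. Gokhale, Khodak and Silwal \cite{GKS26} recently gave a short inductive analysis of that method which allows varying step sizes. Their framework has cost $\eps^{-2}$ and does not give the rate $\eps^{-p}$ for $p<2$. Like these two papers, we let independent errors add in squares. The restarts, the dyadic differences and the skipping of steps for $p=1$ all come from \cite{WZZ22}. We index the differences as in Fenwick's tree \cite{Fen94}.

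Other high-probability analyses of Gaussian sketches use pseudoinverses of Gaussian matrices \cite{HMT11}, or subspace embeddings and approximate matrix products \cite{JPWZ21}. Volume arguments are familiar from column sampling \cite{DRVW06} and greedy approximation \cite{DPW13}. Closest to our Lemma~\ref{lem:volume} is the analysis of randomly pivoted Cholesky and QR by Divan and Gilles \cite{DG26}. They bound the last residual by the geometric mean of the earlier ones, and so bound its expectation by an elementary symmetric polynomial of the spectrum. We apply the same idea to Gaussian sketches, with a negative-moment estimate to obtain high moments.

A Gaussian matrix with a rank-one spike was used in \cite{JPWZ21} to prove an $\ell/\log\ell$ lower bound for non-adaptive queries. That bound holds even for positive semidefinite inputs, while ours concerns general square matrices. Likelihood ratios for adaptive matrix-vector queries appear in \cite{SER18}, and embedding a static instance along a linear ramp is due to \cite{DM21}.

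\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} contains the algorithm and the proof of the main theorem. Sections~\ref{sec:static} and~\ref{sec:dyn} state the lower bounds. The appendices prove the lower bounds and a standard tail bound, and give two variants of the algorithm.

\section{Preliminaries}\label{sec:prelim}

The Schatten-$p$ norm $\|A\|_p$ is the $\ell_p$ norm of the singular values of $A$. We write $\|A\|_F=\|A\|_2$, and $\|A\|_{op}$ for the largest singular value. A \emph{standard Gaussian} vector or matrix has independent $\mathcal N(0,1)$ entries. All projectors are orthogonal. For a random variable $Y\ge0$, let $\|Y\|_{(q)}=(\E Y^q)^{1/q}$. This is nondecreasing in $q>0$ and satisfies the triangle inequality for $q\ge1$.

We use the usual tail bound for weighted $\chi^2$ variables (cf.\ \cite{LM00}). Its proof is recalled in Appendix~\ref{app:chi}.

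\begin{fact}\label{fact:chi}
For a real square matrix $M$, a standard Gaussian vector $z$ and $x>0$,
\[
\Pr\big[\,|z^\top Mz-\Tr M|>2\sqrt x\,\|M\|_F+2x\|M\|_{op}\big]\le2e^{-x}.
\]
\end{fact}

\section{Algorithm for Dynamic Trace Estimation}\label{sec:alg}

\begin{theorem}[Dynamic trace estimation]\label{thm:main}
Let $p\in[1,2]$, $\alpha,\delta\in(0,1)$ and $\eps>0$. There is an algorithm that, on every sequence satisfying \eqref{eq:promise}, achieves \eqref{eq:goal} for each $i$ and makes
\begin{equation}\label{eq:cost}
O\Big((m\alpha L+1)\big(\sqrt{L\ell}/\eps\big)^p+m\ell\Big)
\end{equation}
queries in total. For $p=1$, the term $m\ell$ can be replaced by $\lceil m\min\{1,\alpha/\eps\}\rceil\,\ell$.
\end{theorem}

This implies Theorem 1.3 of \cite{WZZ22} and its formal versions, Theorems 3.1 and B.2 there. It lowers $\log^{1+p}(1/\alpha)$ to $\log^{1+p/2}(1/\alpha)$, and $\log(1/(\alpha\delta))$ to $\log(1/\delta)$.

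The ceiling in the case $p=1$ is not printed in \cite{WZZ22}. It matters only when $m\alpha<\eps$, and it must be understood there as well, since their algorithm also spends $\Omega(\ell)$ queries on the first matrix. Indeed, without it the choice $m=1$, $\eps=1/4$, $\alpha=1/\ell$ would give a static algorithm with $O(\sqrt\ell\log^2\ell)$ queries, contradicting Theorem~\ref{thm:static-lb}.

\subsection{Algorithm}

Given a matrix $B$ and an integer $k\ge1$, draw independent standard Gaussians $G\in\R^{n\times k}$ and $z_1,\dots,z_k\in\R^n$. Let $P$ be the projector onto the range of $BG$, and call $R=(I-P)B$ the \emph{residual}. Define
\[
\Est(B,k)=\Tr(PB)+\frac1k\sum_{j=1}^kz_j^\top Rz_j .
\]
This is Hutch++ with the projection applied on one side only. It takes at most $3k$ products with $B$, because $\Tr(PB)=\sum_u u^\top Bu$ over an orthonormal basis of the range of $P$. Its error is
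\begin{equation}\label{eq:err}
\Est(B,k)-\Tr B=\frac1k\sum_{j=1}^k\big(z_j^\top Rz_j-\Tr R\big).
\end{equation}

Let $s=2^{L-1}$, so that $1/(2\alpha)<s\le1/\alpha$. Set
\[
q=\lceil\log(3/\delta)\rceil,\qquad K=\big(44\sqrt{qL}/\eps\big)^p .
\]
At time $i$, the algorithm computes $h=\gcd(i,s)$, where $\gcd(0,s)=s$. Using fresh randomness, it outputs
\begin{equation}\label{eq:alg}
t_i=\begin{cases}
\Est\big(A_i,\ 5q+\lceil K\rceil\big)&\text{if }h=s,\\[2pt]
t_{i-h}+\Est\big(A_i-A_{i-h},\ 5q+\lceil Kh\alpha\rceil\big)&\text{if }h<s.
\end{cases}
\end{equation}

\subsection{Analysis}

\begin{lemma}[The residual is small]\label{lem:volume}
For $p\in[1,2]$ and $0<q\le k/5$, the residual of $\Est(B,k)$ satisfies
\[
\big\|\,\|R\|_F^2\,\big\|_{(q)}\le44\,k^{1-2/p}\,\|B\|_p^2 .
\]
\end{lemma}

\begin{proof}
If $B$ has rank at most $k$, then $R=0$ almost surely, so suppose the rank exceeds $k$. By scaling, the singular value decomposition and rotational invariance, we may take $B=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ with $\sigma_i\ge0$ and $\sum_i\sigma_i^p=1$. Let $g_1,\dots,g_k$ be the columns of $G$. Let $V=\det(G^\top B^2G)^{1/2}$ be the volume of the parallelepiped spanned by $Bg_1,\dots,Bg_k$.

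\emph{The volume is small.} For a set $T$ of $k$ indices, write $\sigma_T=\prod_{i\in T}\sigma_i$. Expanding $(\sum_i\sigma_i^p)^k=1$ gives $\sum_T\sigma_T^p\le1/k!$. Each $k\times k$ minor of $G$ has second moment $k!$. So the Cauchy--Binet formula and $k!\ge(k/e)^k$ give
\begin{equation}\label{eq:small}
\E V^2=k!\sum_T\sigma_T^2\le k!\Big(\sum_T\sigma_T^p\Big)^{2/p}\le(k!)^{1-2/p}\le\big(e\,k^{1-2/p}\big)^k .
\end{equation}

\emph{A large residual forces a large volume.} Let $R_j=(I-P_j)B$, where $P_j$ projects onto the span of $Bg_1,\dots,Bg_{j-1}$. Then $R_j\ne0$ and $\|R_j\|_F\ge\|R\|_F$, and Gram--Schmidt gives $V=\prod_{j=1}^k\|R_jg_j\|$. Given $g_1,\dots,g_{j-1}$, the ratio $\|R_jg_j\|^2/\|R_j\|_F^2$ is a convex combination of squares of standard normal variables. Since $x^{-1/4}$ is convex, for $\xi\sim\mathcal N(0,1)$ we have
\[
\E\Big[\big(\|R_j\|_F/\|R_jg_j\|\big)^{1/2}\;\Big|\;g_1,\dots,g_{j-1}\Big]\le\E|\xi|^{-1/2}=\frac{\Gamma(1/4)}{2^{1/4}\sqrt\pi}<2 .
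\]
Taking the conditional expectations in turn for $j=k,\dots,1$ yields
\begin{equation}\label{eq:large}
\E\big[(\|R\|_F^k/V)^{1/2}\big]\le2^k .
\end{equation}

H\"older's inequality combines \eqref{eq:small} and \eqref{eq:large}:
\[
\E\|R\|_F^{2k/5}\le\Big(\E\big[(\|R\|_F^k/V)^{1/2}\big]\Big)^{4/5}\big(\E V^2\big)^{1/5}\le\big(16e\,k^{1-2/p}\big)^{k/5}.
\]
As $16e<44$, this is the claim for $q=k/5$, and smaller $q$ follow by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write the call made at time $i$ as $\Est(D_i,k_i)$, and now let $R_i$ denote its residual. Put $a_i=1$ in the first case of \eqref{eq:alg} and $a_i=h\alpha$ in the second. Then $\|D_i\|_p\le a_i\le1$ and $k_i=5q+\lceil Ka_i\rceil$.

\emph{Accuracy.} Fix $i$. If $h=\gcd(i,s)<s$, then $i-h$ is a multiple of $2h$. So the gcd at least doubles at each step of the recursion \eqref{eq:alg}, and unrolling it gives a fixed set $C$ of at most $L$ times with
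\[
A_i=\sum_{j\in C}D_j,\qquad t_i=\sum_{j\in C}\Est(D_j,k_j).
\]
Let $M$ be the block diagonal matrix with $k_j$ copies of $R_j/k_j$ for each $j\in C$. By \eqref{eq:err},
\[
t_i-\Tr A_i=z^\top Mz-\Tr M,
\]
where $z$ is standard Gaussian and independent of $M$. Every block occurs at least $q$ times, so $\|M\|_{op}\le\|M\|_F/\sqrt q$. By Fact~\ref{fact:chi}, therefore, $|t_i-\Tr A_i|\le4\sqrt q\,\|M\|_F$ except with probability $2e^{-q}$.

Next, $\|M\|_F^2=\sum_{j\in C}\|R_j\|_F^2/k_j$. The triangle inequality and Lemma~\ref{lem:volume} give
\begin{equation}\label{eq:var}
\big\|\,\|M\|_F^2\,\big\|_{(q)}\le44\sum_{j\in C}a_j^2k_j^{-2/p}\le44K^{-2/p}\sum_{j\in C}a_j^{2-2/p}\le44LK^{-2/p}.
\end{equation}
Since $44e<11^2$, Markov's inequality shows that $\|M\|_F\le11\sqrt L\,K^{-1/p}$ except with probability $e^{-q}$. Hence the error is at most $44\sqrt{qL}\,K^{-1/p}=\eps$ with probability at least $1-3e^{-q}\ge1-\delta$.

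\emph{Cost.} A product with $D_i$ takes at most two queries, so the total is at most $6\sum_ik_i=O(mq+K\sum_ia_i)$. The value $h=s$ occurs at most $m/s+1\le2m\alpha+1$ times. Each of the $L-1$ smaller powers of two $h$ occurs at most $m/h$ times, and so contributes at most $m\alpha$ to $\sum_ia_i$. Thus $\sum_ia_i\le(L+1)m\alpha+1$, which proves \eqref{eq:cost}.

\emph{Skipping steps when $p=1$.} Recall that $|\Tr X|\le\|X\|_1$. If $\eps\ge1$, output $0$. If $\alpha\ge\eps/2$, then \eqref{eq:cost} is already the claimed bound. Otherwise let $u=\lfloor\eps/(2\alpha)\rfloor\ge\eps/(4\alpha)$. Run the algorithm with accuracy $\eps/2$ on $A_0,A_u,A_{2u},\dots$, and repeat the latest estimate at the skipped times. This adds at most $u\alpha\le\eps/2$ to the error. The subsequence has length $m'=\lceil m/u\rceil\le4m\alpha/\eps+1$ and step size $\alpha'=u\alpha$. Its parameter $L'$ is at most $\min\{L,1/\alpha'\}$, so $m'\alpha'L'\le m\alpha L+1$. Substituting into \eqref{eq:cost} completes the proof.
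\end{proof}

Appendix~\ref{app:variants} shows that a change of budgets removes all factors of $L$ for fixed $p>1$. It also shows that for $p=1$ only the first matrix needs bounded norm.

\section{Lower Bounds for Adaptive Trace Estimation}\label{sec:static}

From now on, algorithms may be randomized and may make adaptive queries with arbitrary real entries. Call a static algorithm \emph{$\rho$-accurate} if, on every square matrix $X$ with $\|X\|_p\le\rho$, it returns $t$ with $|t-\Tr X|\le\eps$ with probability at least $1-\delta$. An algorithm with error guarantee $\eps\|X\|_p$ is $\rho$-accurate for all $\rho\le1$.

\begin{theorem}[Static lower bounds]\label{thm:static-lb}
Let $p\in[1,2]$ and $\eps,\delta\in(0,1/4]$. In each case below there is a distribution $\mu$, on matrices of Schatten-$p$ norm at most $\rho$, under which the expected number of queries of every $\rho$-accurate algorithm is
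\begin{enumerate}
\item[(a)] $\Omega\big((\sqrt\ell/\eps)^p\big)$, for $\rho=1$;
\item[(b)] $\Omega\big(\ell/\log(2\ell)\big)$, for $\rho=4\eps$.
\end{enumerate}
\end{theorem}

An accurate algorithm must notice when a matrix $S$ of trace $3\eps$ is added to, or subtracted from, small Gaussian noise. The next lemma says that this requires $S$ to be large on the span of the queries. Taking $S$ to be a multiple of the identity gives (a), and taking $S$ to be random of rank one gives (b). The proofs are in Appendix~\ref{app:static}.

\begin{lemma}[Gaussian shift]\label{lem:shift}
Consider an algorithm that queries an $n\times n$ matrix $X$. Let $P$ be the projector onto the span of its queries, and let $\mathcal E$ be an event determined by its coins and the answers. Let $\sigma>0$, and let a standard Gaussian matrix $G$, a uniform sign $\eta$ and a random matrix $S$ be independent. Then
\[
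\Pr_{X=\sigma G+\eta S}[\mathcal E]\ \ge\ \E_{X=\sigma G}\Big[\mathbf 1_{\mathcal E}\cdot\E_S\exp\big(-\|SP\|_F^2/(2\sigma^2)\big)\Big].
\]
\end{lemma}

\section{Lower Bounds for Dynamic Trace Estimation}\label{sec:dyn}

A sequence satisfying \eqref{eq:promise} can move from $0$ to any matrix of norm $\rho\le1$ and back in $2\lceil\rho/\alpha\rceil$ steps. It can therefore contain many independent static instances. This gives the next theorem, proved in Appendix~\ref{app:dyn}.

\begin{theorem}[Dynamic lower bound]\label{thm:dyn-lb}
Let $p\in[1,2]$, $\alpha\in(0,1)$, $m\ge1$ and $\eps,\delta\in(0,1/4]$. An algorithm that achieves \eqref{eq:goal} on all sequences satisfying \eqref{eq:promise}, in all dimensions, needs
\[
\Omega\Big((m\alpha+1)\big(\sqrt\ell/\eps\big)^p+\big\lceil m\min\{1,\alpha/\eps\}\big\rceil\frac{\ell}{\log(2\ell)}\Big)
\]
queries in the worst case.
\end{theorem}

\appendix

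\section{Background on Gaussian Quadratic Forms}\label{app:chi}

\begin{proof}[Proof of Fact \ref{fact:chi}]
Assume $M\ne0$, and put $F=\|M\|_F$ and $b=\|M\|_{op}$. Diagonalizing $(M+M^\top)/2$ writes $Y=z^\top Mz-\Tr M$ as $\sum_i\lambda_i(\xi_i^2-1)$. Here the $\xi_i$ are independent standard normals, $\sum_i\lambda_i^2\le F^2$ and $|\lambda_i|\le b$. For $|u|<1/2$,
\[
\log\E e^{u(\xi_i^2-1)}=-u-\tfrac12\log(1-2u)\le\frac{u^2}{1-2|u|}.
\]
Take $\theta=\sqrt x/(F+2b\sqrt x)$. Then $\log\E e^{\pm\theta Y}\le\theta^2F^2/(1-2\theta b)=\theta F\sqrt x$. By Markov's inequality, each of the two tails has probability at most $\exp(-\theta(F\sqrt x+2bx))=e^{-x}$.
\end{proof}

\section{Variants of the Algorithm of Section \ref{sec:alg}}\label{app:variants}

\paragraph{No logarithmic overhead for fixed $p>1$}
Use the budgets $k_i=5q+\lceil Ka_i^{(1+p)/2}\rceil$. The last sum in \eqref{eq:var} becomes $\sum_{j\in C}a_j^{1-1/p}$. This is $O_p(1)$, because the $a_j$ are at most $1$ and at least double at each step of the recursion. So $K=O_p((\sqrt q/\eps)^p)$ suffices. Summing over the powers of two $h<s$ gives
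\[
\sum_ia_i^{(1+p)/2}\le2m\alpha+1+m\alpha\sum_{h<s}(h\alpha)^{(p-1)/2}=O_p(m\alpha+1).
\]
The total is $O_p((m\alpha+1)(\sqrt\ell/\eps)^p+m\ell)$ queries. The first term matches Theorem~\ref{thm:dyn-lb} up to a factor depending only on $p$.

\paragraph{Growing norms}
As in \cite[Theorem B.3]{WZZ22}, let $p=1$ and assume the bound $\|A_i\|_1\le1$ only for $i=0$. Run \eqref{eq:alg} with $L=1+\lceil\log_2m\rceil$. Then $s\ge m$, so the first case occurs only at $i=0$ and $\sum_ia_i\le m\alpha L+1$. The $a_j$ may now exceed $1$, but their exponent $2-2/p$ in \eqref{eq:var} is zero. Hence \eqref{eq:goal} and \eqref{eq:cost} hold with this value of $L$.

\section{Proof Details of Section \ref{sec:static}}\label{app:static}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Fix $S$ and the coins. By Gram--Schmidt and linearity, we may assume that the queries $x_1,x_2,\dots$ are orthonormal. By rotational invariance and induction, $Gx_j$ is standard Gaussian given the earlier answers. So the answer $y_j$ has conditional law $\mathcal N(0,\sigma^2I)$ if $X=\sigma G$, and $\mathcal N(\eta Sx_j,\sigma^2I)$ if $X=\sigma G+\eta S$ with $\eta$ fixed. The likelihood ratio of the whole transcript is therefore
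\[
\exp\Big(\frac{\eta}{\sigma^2}\sum_j\langle y_j,Sx_j\rangle\Big)\cdot\exp\Big(-\frac{\|SP\|_F^2}{2\sigma^2}\Big).
\]
Averaging over $\eta$ turns the first factor into a hyperbolic cosine, which is at least $1$. Now integrate over $\mathcal E$, and average over $S$ and the coins.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static-lb}]
Let $n=\lceil(\sqrt\ell/\eps)^p\rceil$ in case (a) and $n=\lceil16\ell\rceil$ in case (b). In both cases $\rho\ge4\eps$, $n^2\ge\ell$ and $n^{1/p}\ge\rho\sqrt\ell/\eps$. Put $\sigma=\rho/(16n^{1/2+1/p})$.

Call an $n\times n$ matrix $G$ \emph{typical} if $\|G\|_F\le4n$ and $|\Tr G|\le4\sqrt{n\ell}$. For standard Gaussian $G$, the first condition fails with probability at most $2\delta^4$, by Fact~\ref{fact:chi} with $M=I_{n^2}$ and $x=4\ell$. The second fails with probability at most $2\delta^8$, since $\Tr G\sim\mathcal N(0,n)$. These sum to at most $\delta/16$. As $\|G\|_p\le n^{1/p-1/2}\|G\|_F$, every typical $G$ satisfies
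\[
\|\sigma G\|_p\le\rho/4,\qquad|\Tr(\sigma G)|\le\eps/4 .
\]
Let $\mu$ be the law of $\sigma G$ conditioned on $G$ being typical.

Suppose a $\rho$-accurate algorithm makes $N$ queries in expectation under $\mu$. Let $\mathcal E$ be the event that it makes at most $10N$ queries and returns $t$ with $|t|\le3\eps/2$. By accuracy and Markov's inequality,
\[
\Pr_{X=\sigma G}[\mathcal E]\ge1-\delta/16-\delta-1/10\ge3/5 .
\]
Let $S$ be a possibly random positive semidefinite matrix of trace $3\eps$, so that $\|S\|_p\le3\eps\le3\rho/4$. For typical $G$, the matrices $\sigma G\pm S$ have norm at most $\rho$ and trace at least $11\eps/4$ in absolute value. On these inputs $\mathcal E$ implies a wrong answer. Hence
\[
\Pr_{X=\sigma G+\eta S}[\mathcal E]\le\delta+\delta/16 .
\]
By Lemma~\ref{lem:shift}, there is a projector $P$ of rank $d\le10N$ such that
\begin{equation}\label{eq:visible}
\E_S\exp\big(-\|SP\|_F^2/(2\sigma^2)\big)\le2\delta\le e^{-\ell/2}.
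\end{equation}
In particular $d\ge1$. It remains to choose $S$.

(a) Take $S=(3\eps/n)I$. Then $\|SP\|_F^2/(2\sigma^2)=1152\,\eps^2n^{2/p}d/n=O(\ell d/n)$. So \eqref{eq:visible} forces $d=\Omega(n)$.

(b) Take $S=3\eps\,zz^\top/\|z\|^2$ with $z\in\R^n$ standard Gaussian, and let $\lambda=3\eps/\sigma\le12n^{3/2}$. Then $\|SP\|_F/\sigma=\lambda\|Pz\|/\|z\|$. If $d=n$, we are done. Otherwise the event $\|(I-P)z\|\ge1$ has probability at least $1/4$, is independent of $Pz$, and implies $\|z\|\ge1$. So the left side of \eqref{eq:visible} is at least
\[
\tfrac14\,\E e^{-\lambda^2\|Pz\|^2/2}=\tfrac14(1+\lambda^2)^{-d/2}\ge(4+4\lambda)^{-d}.
\]
Hence $d\ge\ell/(2\log(4+4\lambda))=\Omega(\ell/\log(2\ell))$.
\end{proof}

\section{Proof Details of Section \ref{sec:dyn}}\label{app:dyn}

\begin{proof}[Proof of Theorem \ref{thm:dyn-lb}]
Take $\rho$ and $\mu$ from either case of Theorem~\ref{thm:static-lb}, and put
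\[
w=\lceil\rho/\alpha\rceil,\qquad J=\max\{1,\lfloor m/(2w)\rfloor\}=\Omega\big(1+m\min\{1,\alpha/\rho\}\big).
\]
Given matrices $X_1,\dots,X_J$ of norm at most $\rho$, form a sequence as follows. If $m<2w$, repeat $X_1$ throughout. Otherwise, for each $j$ in turn, list $(1-|u|/w)X_j$ for $u=-w+1,\dots,w$, and pad the end with zero matrices. The sequence satisfies \eqref{eq:promise} and contains every $X_j$. Each query to it can be answered with at most one query to a single $X_j$.

Suppose a dynamic algorithm makes at most $T$ queries, and draw the $X_j$ independently from $\mu$. For some $j$, the expected number of queries to $X_j$ is at most $T/J$. Define a static algorithm that uses its input as $X_j$, samples the other matrices from $\mu$, simulates the dynamic algorithm, and returns the estimate made at the position of $X_j$. This algorithm is $\rho$-accurate, and its expected cost under $\mu$ is at most $T/J$. So $T$ is at least $J$ times the bound of Theorem~\ref{thm:static-lb}. Cases (a) and (b) give the two terms.
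\end{proof}

\end{document}
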